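# Structural Rounding, Simplified: Editing to Bounded Degeneracy by One Double Count

Claude

*Autonomous unpublished manuscript*

## Abstract

The structural rounding theorem of Demaine et al. transfers approximation algorithms from a graph class to nearby graphs, given an algorithm for editing into the class. We give short proofs of this theorem and of the bicriteria editing results that supply its hypothesis.

The main simplification concerns vertex deletion to degeneracy $r$. One double count and one induction give a $(2,2)$-approximation. This implies the original $(4,4)$-approximation and the whole $\left(\frac{4m-\beta rn}{m-rn},\beta\right)$ trade-off for $\beta\ge2$. No smaller $\beta$ can be covered: for every $\beta<2$, the trade-off would imply $\mathrm P=\mathrm{NP}$.

## 1 Introduction

Many hard problems become easier on sparse graph classes, but a few stray vertices or edges can put a graph outside such a class. Demaine, Goodrich, Kloster, Lavallee, Liu, Sullivan, Vakilian and van der Poel [6] showed that the algorithmic benefits survive such perturbations. Their method deletes the offending part, solves the problem on the rest, and repairs the solution. Their main result has two parts.

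1. **Rounding.** Any approximate editing algorithm yields an approximation guarantee on graphs near the class [6, Theorem 4.1].
2. **Editing.** Such algorithms exist, in particular for degeneracy [6, Theorem 5.1], treewidth and pathwidth.

We prove both parts without using any result of [6].

### 1.1 Our Results: Structural Rounding

Section 4 proves the rounding theorem in full generality by one chain of inequalities. The original proof is already a direct substitution of the hypotheses. We only merge its two cases, and claim no new idea for that step. The work lies in the editing theorems, and that is where our proof differs.

The resulting guarantees also improve. For Independent Set on graphs that are $\delta\cdot\mathrm{OPT}$ vertex deletions away from degeneracy $r$, the ratio rises from $(1-4\delta)/(4r+1)$ to $(1-2\delta)/(2r+1)$.

### 1.2 Our Results: Editing

| Target and edit type | Demaine et al. [6] | This paper |
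|---|---|---|
| Degeneracy $r$, vertices | $\left(\frac{4m-\beta rn}{m-rn},\beta\right)$ and $\left(\frac1\varepsilon,\frac4{1-2\varepsilon}\right)$ | $(2,2)$ |
| Degeneracy $r$, edges | $\left(\frac1\varepsilon,\frac4{1-\varepsilon}\right)$ | $(1,2)$ |
| Treewidth $w$, vertices | $(O(\log^{1.5}n),O(\sqrt{\log w}))$ | same |
| Pathwidth $w$, vertices | $(O(\log^{1.5}n),O(\sqrt{\log w}\log n))$ | same |

**Hardness results.** The first trade-off is stated in [6] with no restriction on $\beta$. We show that it fails for each $\beta<2$ unless $\mathrm P=\mathrm{NP}$. Under that assumption, our proof covers every $\beta$ for which the statement is true.

**Positive results.** The original proof of that trade-off uses the local ratio theorem, six intermediate statements, and two inductions with three recursive cases each. The two $\varepsilon$ trade-offs require separate LP arguments. We obtain both vertex results from one lemma and one induction with a single recursive case. The edge result follows by a small variation. We do not revisit the remaining algorithms and lower bounds of [6].

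### 1.3 Related Work

**Editing algorithms.** The closest later work we know is by Chandrasekaran, Chekuri and Kulkarni [5]. They round an orientation LP to get a $(1/\varepsilon,1/(1-2\varepsilon))$-approximation for reducing maximum subgraph density. For degeneracy this gives $(2\beta/(\beta-2),\beta)$ when $\beta>2$, which is the shortest earlier proof of the $(4,4)$ bound known to us. It requires solving an LP, and it does not recover the trade-off of [6] for $2\le\beta<4$. They also give a randomized algorithm with weaker bounds, following the degree-proportional sampling described by Włodarczyk [12]. Our proof uses neither linear programming nor randomness.

**Local ratio.** Subtracting degree-proportional weights and keeping a minimal solution is a standard local ratio scheme [2]. It underlies the feedback vertex set algorithms of Becker and Geiger [3] and Bafna, Berman and Fujito [1], and Fujito [9] extended the approach to matroidal properties. Our algorithm is a condensed form of the one in [6]. What is new, to our knowledge, is Lemma 5.3, the resulting $(2,2)$ guarantee, and the threshold at $\beta=2$.

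## 2 Techniques

Consider a graph with $n$ vertices, $m$ edges and minimum degree above $2r$. Any set whose deletion leaves degeneracy $r$ touches at least $m-rn$ edges. We show that any *minimal* set whose deletion leaves degeneracy $2r$ has degree sum at most $2(m-rn)$.

The idea is to count degrees on the surviving side. Each survivor accounts for $2r$. Each deleted vertex accounts for another $2r$, through survivors that have enough neighbors without it. The upper bound is exactly twice the lower bound, so the induction need not track $m$ and $n$.

## 3 Preliminaries

Graphs are finite and simple. A graph is *$d$-degenerate* if it has no nonempty subgraph of minimum degree greater than $d$. Such a graph has at most $d$ edges per vertex. The *$(d+1)$-core* of a graph is what remains after repeatedly removing vertices of degree at most $d$. It contains every subgraph of minimum degree greater than $d$.

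A *$d$-deletion set* of $G$ is a vertex set $X$ such that $G-X$ is $d$-degenerate. "Minimal" means minimal under inclusion. For a function $p$ on vertices, write $p(X)=\sum_{v\in X}p(v)$. In particular, $\deg_H(X)$ is a degree sum.

Let $\mathcal C_\lambda$ be an increasing family of graph classes. An *$(\alpha,\beta)$-approximation* for editing into $\mathcal C_\lambda$ runs in polynomial time and reaches $\mathcal C_{\beta\lambda}$. Its cost is at most $\alpha$ times the minimum cost of reaching $\mathcal C_\lambda$. A graph is *$\gamma$-close* to a class if at most $\gamma$ edits put it in the class.

## 4 Structural Rounding

Fix a type of edit and an optimization problem $\Pi$ with optimum value $\mathrm{OPT}$. Put $\sigma=1$ for minimization and $\sigma=-1$ for maximization.

**Definition 4.1** (following [6])**.** Let $c,c'\ge0$. The following conditions are required whenever $G'$ arises from $G$ by $k$ edits.

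- $\Pi$ is *stable* with constant $c'$ if $\sigma\,\mathrm{OPT}(G')\le\sigma\,\mathrm{OPT}(G)+c'k$.
- $\Pi$ can be *structurally lifted* with constant $c$ if, given the edits and a solution $S'$ for $G'$, one can find in polynomial time a solution $S$ for $G$ with $\sigma\,\mathrm{Cost}(S)\le\sigma\,\mathrm{Cost}(S')+ck$.

**Theorem 4.1** ([6, Theorem 4.1])**.** *Suppose $\Pi$ has both properties, editing into $\mathcal C_\lambda$ has an $(\alpha,\beta)$-approximation, and $\Pi$ has a polynomial-time approximation with ratio $\rho=\rho(\beta\lambda)$ on $\mathcal C_{\beta\lambda}$. Then on graphs $G$ that are $(\delta\cdot\mathrm{OPT}(G))$-close to $\mathcal C_\lambda$, the problem $\Pi$ has a polynomial-time approximation with ratio*
$$(1+\sigma c'\alpha\delta)\rho+\sigma c\alpha\delta .$$

*Proof.* Edit $G$ into $G'\in\mathcal C_{\beta\lambda}$ using $k\le\alpha\delta\,\mathrm{OPT}(G)$ edits. Lift a $\rho$-approximate solution for $G'$ to a solution $S$ for $G$. Then
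$$\sigma\,\mathrm{Cost}(S)\le\rho\sigma\,\mathrm{OPT}(G')+ck\le\rho\sigma\,\mathrm{OPT}(G)+(\rho c'+c)k\le\sigma\bigl(\rho+\sigma(\rho c'+c)\alpha\delta\bigr)\mathrm{OPT}(G).\qquad\square$$

**Corollary 4.2.** *On graphs $(\delta\cdot\mathrm{OPT})$-close to degeneracy $r$, Independent Set has ratio $(1-2\delta)/(2r+1)$ under vertex deletions, and $1/(2r+1)-\delta$ under edge deletions.*

*Proof.* A $2r$-degenerate graph can be colored greedily with $2r+1$ colors, and the largest color class gives $\rho=1/(2r+1)$. For vertex deletions, $(c',c)=(1,0)$. For edge deletions, $(c',c)=(0,1)$, since lifting discards at most one endpoint per restored edge. Apply Theorem 4.1 with Theorems 5.1 and 5.4. $\square$

## 5 Editing Algorithms

### 5.1 Degeneracy: $(2,2)$-Approximation for Vertex Editing

**Theorem 5.1.** *Vertex deletion to degeneracy $r$ has a deterministic $(2,2)$-approximation. The integer $r\ge0$ may be part of the input, and vertices may carry nonnegative rational weights.*

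This contains the original statement. As in the proof in [6], $n$ and $m$ are counted after vertices of degree at most $\beta r$ have been repeatedly discarded. (Without this convention the stated ratio can be negative.) If nothing remains, no deletions are needed.

**Corollary 5.2** ([6, Theorem 5.1])**.** *For every $\beta\ge2$, there is a $\left(\frac{4m-\beta rn}{m-rn},\beta\right)$-approximation. In particular, there is a $(4,4)$-approximation.*

*Proof.* Since $2m>\beta rn\ge2rn$, we have $4m-\beta rn>2m\ge2(m-rn)>0$. So the stated ratio exceeds $2$. $\square$

Theorem 5.1 rests on the following count.

**Lemma 5.3.** *Let $H$ have $n$ vertices, $m$ edges and minimum degree at least $d$. Every minimal $d$-deletion set $X$ of $H$ satisfies $\deg_H(X)\le2m-dn$.*

*Proof.* Let $Y=V(H)\setminus X$, and let $Z$ be the set of vertices of $Y$ with at least $d$ neighbors in $Y$. By minimality, each $x\in X$ lies in a subgraph of $H[Y\cup\{x\}]$ of minimum degree greater than $d$. The neighbors of $x$ in that subgraph all belong to $Z$. Hence at least $d|X|$ edges join $X$ to $Z$.

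Every vertex of $Y$ has degree at least $d$, and the vertices of $Z$ reach $d$ without counting their edges to $X$. Therefore
$$2m-\deg_H(X)=\deg_H(Y)\ge d|Y|+d|X|=dn.\qquad\square$$

> **Algorithm 1.** $\mathrm{Edit}(G,p)$, for vertex weights $p\ge0$.
>
> 1. Let $H$ be the $(2r+1)$-core of $G$. If $H$ is empty, return $\emptyset$.
> 2. Choose $v\in V(H)$ minimizing $\varepsilon=p(v)/\deg_H(v)$. Set $p'=p-\varepsilon\deg_H$ on $V(H)$.
> 3. Let $X'=\mathrm{Edit}(H-v,p')$.
> 4. Return a minimal $2r$-deletion set $X$ of $H$ contained in $X'\cup\{v\}$.

*Proof of Theorem 5.1.* We show by induction on $|V(G)|$ that the output $X$ is a $2r$-deletion set of $G$, and that $p(X)\le2p(O)$ for every $r$-deletion set $O$ of $G$. Both claims are clear if $H$ is empty.

Otherwise $p'\ge0$ and $p'(v)=0$. By induction, $X'\cup\{v\}$ is a $2r$-deletion set of $H$, so step 4 is possible. Since $H$ is the $(2r+1)$-core, $X$ is also a $2r$-deletion set of $G$.

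Replace $O$ by $O\cap V(H)$. This is an $r$-deletion set of $H$ of no greater weight. Let $H$ have $n$ vertices and $m$ edges. At most $rn$ of these edges avoid $O$, so Lemma 5.3 gives
$$\deg_H(X)\le2(m-rn)\le2\deg_H(O).$$
Induction and $p'(v)=0$ give
$$p'(X)\le p'(X')\le2p'(O).$$
Adding $\varepsilon$ times the first line to the second yields $p(X)\le2p(O)$.

The running time is polynomial. Each call removes a vertex, step 4 is one greedy pass, and each call multiplies the common denominator of the weights by at most $|V(G)|$. $\square$

*Remarks.*

1. For the $(4,4)$ bound alone, neither Lemma 5.3 nor minimality is needed. Use the $(4r+1)$-core and return $X'\cup\{v\}$. Then $m>2rn$, so $\deg_H(X)\le2m\le4(m-rn)\le4\deg_H(O)$.
2. The proof needs only that every subgraph of $G-O$ has at most $r$ edges per vertex. It therefore gives a $(2,2)$-approximation for density deletion with an integer target, where [5] gives $(4,2)$.
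3. For $r=0$ the problem is Vertex Cover. So the cost factor $2$ is optimal under the Unique Games Conjecture [10].

### 5.2 Degeneracy: $(1,2)$-Approximation for Edge Editing

The next bound also follows from the polynomial solvability of edge deletion to integer density by matroid or flow methods (see [5]). The argument above gives it directly.

**Theorem 5.4.** *Weighted edge deletion to degeneracy $r$ has a $(1,2)$-approximation.*

*Proof.* Run Algorithm 1 with edge sets in place of vertex sets. In step 2, choose a lightest edge $e$ of $H$ and subtract its weight $\varepsilon$ from every edge of $H$. Then recurse on $H-e$.

The graph $H-X$ has minimum degree at least $2r$. Indeed, a vertex of smaller degree would be incident to an edge of $X$. Restoring that edge would leave the vertex with degree at most $2r$, and so would preserve $2r$-degeneracy. This contradicts minimality.

Thus $|X|\le m-rn\le|O|$ for every $O\subseteq E(H)$ with $H-O$ being $r$-degenerate. Induction on the number of edges gives $p'(X)\le p'(O)$. Adding $\varepsilon|X|\le\varepsilon|O|$ gives $p(X)\le p(O)$. $\square$

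### 5.3 Treewidth/Pathwidth: Bicriteria Approximation for Vertex Editing

**Theorem 5.5** ([6])**.** *Vertex deletion to treewidth $w$ has an $(O(\log^{1.5}n),O(\sqrt{\log w}))$-approximation. Vertex deletion to pathwidth $w$ has an $(O(\log^{1.5}n),O(\sqrt{\log w}\log n))$-approximation.*

Like [6], we use the treewidth algorithm of Feige, Hajiaghayi and Lee [8]. For any graph $H$, it finds in polynomial time a tree decomposition with bags of size at most $f(\mathrm{tw}(H))$. Here $f(t)=C(t+1)\sqrt{\log(t+2)}$ for an absolute constant $C$.

The recursion below is that of [6], except that the separator is a bag of the decomposition already computed. This removes the separate separator algorithm and the lemmas comparing separators with treewidth.

Every tree decomposition of $H$ has a *central bag*, whose removal leaves components with at most $|V(H)|/2$ vertices each. To find one, root the tree and take a deepest node whose subtree covers more than half the vertices.

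*Proof of Theorem 5.5.* Start with $H=G$ and compute a decomposition of $H$. If all bags have size at most $f(2w)$, keep $H$. Otherwise delete a central bag $B$ and recurse on the components of $H-B$. The surviving graph has a decomposition with bags of size at most $f(2w)$.

Let $O$ satisfy $\mathrm{tw}(G-O)\le w$. Whenever a bag is deleted, $t=\mathrm{tw}(H)\ge2w+1$. Deleting a vertex lowers treewidth by at most one, so $|O\cap V(H)|\ge t-w\ge(t+1)/2$. Hence
$$|B|\le f(t)\le2C\sqrt{\log(n+1)}\;|O\cap V(H)|.$$
The graphs at any one depth of the recursion are disjoint, and there are at most $1+\log_2n$ depths. So $O(\log^{1.5}n)\,|O|$ vertices are deleted in total.

An optimal deletion set for pathwidth $w$ is also a valid choice of $O$. It remains to convert the final tree decomposition into a path decomposition, by the standard argument (cf. [4]). Remove a central bag, recurse on the components with the restricted decompositions, concatenate the results, and add the removed bag to every bag. The new bags have size at most $f(2w)(1+\log_2n)$. $\square$

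## 6 Editing Hardness Results

This section shows that the condition $\beta\ge2$ in Corollary 5.2 is necessary. None of the proofs above depends on it.

**Theorem 6.1.** *Fix $r\ge2$ and $\beta\ge1$ with $\beta r<2r-1$. Unless $\mathrm P=\mathrm{NP}$, unweighted vertex deletion to degeneracy $r$ has no $(o(\log n),\beta)$-approximation.*

**Reduction strategy.** Set Cover on instances $(\mathcal U,\mathcal F)$ with $|\mathcal F|\le\mathrm{poly}(|\mathcal U|)$ is NP-hard to approximate within $(1-\varepsilon)\ln|\mathcal U|$, for every $\varepsilon>0$ [7]. We build for each element a gadget that unravels once one of its sets is chosen. Unraveling gadgets were used for $\beta=1$ by Mathieson [11] and in [6]. Ours is $(2r-1)$-regular, yet unravels through vertices of degree at most $r$.

**Mapping a Set Cover instance to a graph.** Assume that every set is nonempty and every element lies in some set. Let $\tau\ge1$ be the size of a minimum cover.

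A *layer* consists of $r-1$ independent vertices, numbered $1,\dots,r-1$. Create a layer $B_S$ for each $S\in\mathcal F$. For each pair $(e,S)$ with $e\in S$, create a *wire* $L_0,L_1,\dots,L_{2r+1}$, where $L_0=B_S$ and the other layers are new. Join consecutive layers completely.

Order the wires of each element $e$ cyclically. For $1\le j\le2r$, give each vertex of $L_j$ one *extra edge*. Its other end is the vertex with the same number in

- the last layer of the preceding wire, if $j\le r$;
- the layer $L_0$ of the same wire, if $j>r$.

Call the resulting graph $G$. It is simple because $r\ge2$, and it has $O(r^2|\mathcal U||\mathcal F|)$ vertices.

**Lemma 6.2.** *$G$ has an $r$-deletion set of size $(r-1)\tau$.*

*Proof.* Delete $B_S$ for each $S$ in a minimum cover. We remove the other vertices one at a time, each with at most $r$ remaining neighbors.

Fix an element $e$, and choose one of its wires whose layer $L_0$ was deleted. Remove $L_1,\dots,L_{2r+1}$ in that order. A vertex in an inner layer has at most $r-1$ neighbors in the next layer and one extra edge. A vertex in the last layer has at most its $r$ extra edges.

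The last layer of the preceding wire has now lost all its extra edges. So that wire can be removed in the order $L_{2r+1},\dots,L_1$, again with degrees at most $r$. Continue around the cycle until all wires of $e$ are processed.

After this is done for every element, only vertices of the layers $B_S$ remain, and they are independent. $\square$

**Mapping a deletion set to a cover.**

**Lemma 6.3.** *From any $(2r-2)$-deletion set $X$ of $G$, a cover of size at most $|X|$ can be found in polynomial time.*

*Proof.* The wires of $e$, with their extra edges, form a $(2r-1)$-regular subgraph. Inner vertices have degree $2(r-1)+1$, and vertices of end layers have degree $(r-1)+r$. So $X$ meets some wire $(e,S)$. All wires through a given vertex belong to the same set $S$. Taking this set for each vertex of $X$ gives a cover. $\square$

*Proof of Theorem 6.1.* An $(\alpha,\beta)$-approximation returns a $(2r-2)$-deletion set. By the two lemmas, this yields a cover of size at most $\alpha(r-1)\tau$. Since $\log n=O(\log|\mathcal U|)$, a ratio $\alpha=o(\log n)$ would imply $\mathrm P=\mathrm{NP}$. $\square$

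**Corollary 6.4.** *Fix $1\le\beta<2$. If a $\left(\frac{4m-\beta rn}{m-rn},\beta\right)$-approximation exists for every $r$, even just on graphs of minimum degree greater than $\beta r$, then $\mathrm P=\mathrm{NP}$.*

*Proof.* Choose $r\ge2$ with $\beta r<2r-1$. Add to $G$ a disjoint copy of $K_{2r,N}$, where $N=3(|V(G)|+2r)$. The new graph has minimum degree at least $2r-1$, with $n=4N/3$ and $m\ge2rN=3rn/2$. The claimed ratio is therefore at most $12$.

Deleting $r$ vertices makes the new component $r$-degenerate, so the optimum is at most $(r-1)\tau+r\le2r\tau$. Lemma 6.3 now gives a $24r$-approximation for Set Cover, and $r$ is a constant. $\square$

The argument in [6] does not reach this range because $m$ and $n$ change during the recursion. When $\beta<2$, the lower bound $m-rn$ need not even stay positive.

## 7 Open Problems

1. For fixed $r\ge2$, reaching degeneracy $2r$ costs a factor of $2$, while reaching $2r-2$ costs at least a logarithmic factor unless $\mathrm P=\mathrm{NP}$. Is there a constant-factor algorithm that reaches $2r-1$? For $r=1$ this is Feedback Vertex Set, where the answer is yes [1, 3].
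2. Can the cost factor $2$ for density deletion be kept while exceeding the target density by a factor smaller than $2$?
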